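\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\sj}{\mathsf j}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\oeta}{\overline\eta}

\begin{document}

\title[Joint fluctuations for current and occupation time: a short proof]{A short proof of the nonequilibrium joint fluctuations for current and occupation time in the symmetric exclusion process}
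\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erhard, Franco and Xu proved that the currents and occupation times of the one-dimensional symmetric simple exclusion process, started from a slowly varying product measure, converge jointly to a Gaussian process. We give a short, self-contained proof. Both observables are exact integrals of deterministic kernels against the same noise, and one exponential martingale yields both tightness and the Gaussian limit. The proof needs no space-time correlation estimate, no replacement lemma and no fluctuation theorem for the density. The initial profile only has to be continuous almost everywhere.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

In the symmetric simple exclusion process (SSEP) on $\Z$, each site holds at most one particle, and neighbouring sites exchange their contents at a constant rate. Two of its basic observables are the current, which is the signed number of jumps across a bond, and the occupation time of a site. Both are too singular to be read off directly from the central limit theorem for the density, and their fluctuations have a history of their own. We recall it briefly. \emph{Equilibrium} refers to a Bernoulli product initial measure of constant density, and \emph{nonequilibrium} to one whose density follows a macroscopic profile.

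In 1983, Arratia \cite{Arratia} found the equilibrium fluctuations of a tagged particle, which are closely tied to those of the current; see De Masi and Ferrari \cite{DF}. In 2008, Peligrad and Sethuraman \cite{PS} proved tightness, and with it the convergence of the current to a fractional Brownian motion of exponent $1/4$.

In 1987, Kipnis \cite{Kipnis} proved the equilibrium central limit theorem for the occupation time. In 2000, Sethuraman \cite{Sethuraman} obtained the functional version, with a fractional Brownian motion of exponent $3/4$ as the limit.

In 2006, Jara and Landim \cite{JL} proved that the finite-dimensional distributions of the nonequilibrium current converge.

In 2023, Erhard, Franco and Xu \cite{EFX} proved the joint functional limit theorem for currents and occupation times out of equilibrium. Their proof fills most of a 53-page article. It reduces both observables to the density field by means of a nonequilibrium Kipnis--Varadhan inequality. Tightness of the current is deduced from bounds on space-time correlations of high order, which in turn rest on gradient estimates for the transition probabilities of several exclusion particles.

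Among related works, Fontes and Xu \cite{FX} treat additive functionals on the torus by relative entropy, and Xu and Zhao \cite{XZ} treat occupation times in dimension $d\ge2$ by martingales and correlation estimates. In 2026, Tsunoda \cite{Tsunoda} obtained the space-time limit of the height function in equilibrium, with a short tightness argument that relies on stationarity.

Here we prove the theorem of \cite{EFX} from two facts.

First, the SSEP solves a linear equation driven by one martingale per bond. By Duhamel's formula, the current and the occupation time are therefore integrals of deterministic kernels against a single noise, with no error term. The kernels involve just one random walk, and they do not depend on the initial profile.

Second, the jump rates are bounded. The exponential martingale of the noise then gives a bound on its Laplace transform which holds for every profile, and this bound is enough for tightness. The same martingale gives the Gaussian limit as soon as its compensator satisfies a law of large numbers. For that, local equilibrium at four sites and one time suffices, without any rate of convergence.

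The ingredients are classical, and our contribution is to observe that together they suffice. Duhamel's formula is used as the starting point of a fluctuation theorem by Bertini and Giacomin \cite{BG}. Birkner and Z\"ahle \cite{BZ} write the occupation time of a branching random walk as a martingale built from a time-integrated transition kernel, a variant of the resolvent method of \cite{Kipnis}. Exponential martingales with test functions evolving backwards in time are a familiar route to Gaussian limits; see \cite{LS} for a recent instance. Local equilibrium by duality goes back to \cite{GKMP}; see also \cite{DP}. The interpolation in time in Section~\ref{sec:tight} is the standard one, used for example in \cite{Tsunoda}.

Section~\ref{sec:statements} contains the statements. The two facts above are proved in Sections~\ref{sec:kernels} and~\ref{sec:noise}, and the limit theorem is deduced in Section~\ref{sec:joint}. The correlation and gradient estimates of \cite{EFX}, which have an interest of their own, are neither used nor reproved.

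\section{Statements}\label{sec:statements}

\subsection{Definitions and previous results}
Fix $T>0$, and let $n\in\mathbb N$ be the scaling parameter. We use the graphical construction of the SSEP $\{\eta_t\}$, see \cite{Liggett}. Each bond $\{x,x+1\}$ carries a Poisson clock $N_x$ of rate $n^2$, and $\eta(x)$ and $\eta(x+1)$ are exchanged when it rings. The clocks and the initial variables $\eta_0(x)\in\{0,1\}$ are all independent, with $\P[\eta_0(x)=1]=\rho_0(x/n)$. We assume throughout that
\[
\rho_0:\R\to[0,1]\ \text{ is Borel and continuous at Lebesgue-almost every point.}
\]
If $\rho_0$ is constant, the process is stationary and reversible.

A bar over a random variable means that its mean has been subtracted. Put $w_t(x)=\eta_t(x)-\eta_t(x+1)$. The current across $\{x,x+1\}$ and the centred occupation time of $x$ are
\[
J^n_x(t)=\int_{(0,t]}w_{r-}(x)\,\dd N_x(r)\,,\qquad \Gamma^n_x(t)=\int_0^t\oeta_r(x)\,\dd r\,.
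\]
Given $u_1,\dots,u_k\in\R$, we study
\[
\mathbf Z^n(t)=\Big(n^{-1/2}\overline{J^n}_{\lfloor u_1n\rfloor}(t),\dots,n^{-1/2}\overline{J^n}_{\lfloor u_kn\rfloor}(t),\ n^{1/2}\Gamma^n_{\lfloor u_1n\rfloor}(t),\dots,n^{1/2}\Gamma^n_{\lfloor u_kn\rfloor}(t)\Big)\,.
\]
The following is the result we reprove. Statement numbers in \cite{EFX} refer to its arXiv version of April 2023.

\begin{theorem}[{\cite[Theorem 2.10]{EFX}}]\label{thm:EFX}
Let $\rho_0$ be $C^2$ with bounded derivatives, and bounded away from $0$ and $1$. Then $\mathbf Z^n$ converges in distribution, in the $J_1$ topology of $D([0,T],\R^{2k})$, to a centred Gaussian process with explicit covariances.
\end{theorem}

To describe the limit, let $B$ be the Brownian motion from $0$ with generator $\Delta=\partial_v^2$, so that $\E B_t^2=2t$. Set
\[
p_t(v)=\frac{e^{-v^2/4t}}{\sqrt{4\pi t}}\,,\qquad G_t(v)=\int_0^tp_r(v)\,\dd r\,,\qquad H_t(v)=\P[B_t\le v]-\one\{v\ge0\}\,,
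\]
and let all three vanish for $t\le0$. Finally, let $\rho_t=p_t*\rho_0$ for $t>0$, and let $\cX_t=\rho_t(1-\rho_t)$ for $t\geq 0$.

\subsection{New results}
We first introduce the noise. It consists of the initial variables $\oeta_0(x)$ and the martingales
\[
M_x(t)=\int_{(0,t]}w_{r-}(x)\,\big(\dd N_x(r)-n^2\dd r\big)\,.
\]
Let $\cH$ be the space of pairs $f=(a,b)$ with $a=a(v)\in L^2(\R)$ and $b=b(r,v)\in L^2([0,T]\times\R)$. We equip it with the norm and the bilinear form
\[
\|f\|^2=\int_\R a^2\,\dd v+2\int_0^T\!\!\int_\R b^2\,\dd v\,\dd r\,,\qquad
Q(f,\tilde f)=\int_\R a\tilde a\,\cX_0\,\dd v+2\int_0^T\!\!\int_\R b\tilde b\,\cX_r\,\dd v\,\dd r\,.
\]
We call $f$ an \emph{$n$-kernel} if $a$ and $b$ are Borel, are constant in $v$ on each interval $[\frac xn,\frac{x+1}n)$, and the coefficients
\[
\alpha_x=n^{-1/2}a(x/n)\,,\qquad \beta_x(r)=n^{-3/2}b(r,x/n)
\]
satisfy $\sum_x(|\alpha_x|+\sup_r|\beta_x(r)|)<\infty$. In that case we put
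\[
W_n(f)=\sum_x\alpha_x\,\oeta_0(x)+\sum_x\int_{(0,T]}\beta_x(r)\,\dd M_x(r)\,,\qquad
\delta_n(f)=\sup_{x,r}\max\{|\alpha_x|,|\beta_x(r)|\}\,.
\]
Since $M_x$ has total variation at most $N_x(T)+n^2T$, the series converge absolutely, almost surely and in $L^2$. The scaling is chosen so that $\sum_x\alpha_x^2=\int a^2\,\dd v$ and $n^2\sum_x\beta_x(r)^2=\int b(r,v)^2\,\dd v$.

The limiting kernels of the current and of the occupation time are
\[
\sj_{u,t}=\big(H_t(v-u),\ p_{t-r}(v-u)\big)\,,\qquad \sg_{u,t}=\big(G_t(v-u),\ H_{t-r}(v-u)\big)\,.
\]
The two facts announced in the introduction read as follows.

\begin{theorem}[Representation]\label{thm:kernels}
For $u\in\R$ and $t\in[0,T]$ there are $n$-kernels $\sj^n_{u,t}$ and $\sg^n_{u,t}$, not depending on $\rho_0$, such that almost surely
\begin{equation}\label{eq:rep}
n^{-1/2}\overline{J^n}_{\lfloor un\rfloor}(t)=W_n(\sj^n_{u,t})\,,\qquad n^{1/2}\Gamma^n_{\lfloor un\rfloor}(t)=W_n(\sg^n_{u,t})\,.
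\end{equation}
If $\sh$ stands for either $\sj$ or $\sg$, then $\sh^n_{u,t}\to\sh_{u,t}$ in $\cH$ as $n\to\infty$. Moreover, for a constant $C$ depending only on $T$,
\begin{equation}\label{eq:bounds}
\delta_n(\sh^n_{u,t})\le Cn^{-1/2}\,,\qquad \|\sh^n_{u,t}-\sh^n_{u,s}\|\le C|t-s|^{1/4}\,.
\end{equation}
\end{theorem}

\begin{theorem}[The noise]\label{thm:noise}\leavevmode
\begin{itemize}
\item[(i)] If $f$ is an $n$-kernel with $\delta_n(f)\le1$, then $\E\, e^{W_n(f)}\le e^{\|f\|^2}$.
\item[(ii)] If $f_n$ are $n$-kernels with $f_n\to f$ in $\cH$ and $\delta_n(f_n)\to0$, then $W_n(f_n)$ converges in distribution to a centred Gaussian variable of variance $Q(f,f)$.
\end{itemize}
\end{theorem}

They imply the main result, which contains Theorem~\ref{thm:EFX} and also covers, for instance, step profiles.

\begin{theorem}[Joint fluctuations]\label{thm:main}
The process $\mathbf Z^n$ converges in distribution, in the $J_1$ topology of $D([0,T],\R^{2k})$, to a continuous centred Gaussian process $(J_{u_1},\dots,J_{u_k},\Gamma_{u_1},\dots,\Gamma_{u_k})$. The covariance of any two of the variables $J_u(t)$, $\Gamma_u(t)$ is $Q$ evaluated at their kernels $\sj_{u,t}$, $\sg_{u,t}$.

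Explicitly, for $s,t>0$ and $u_1\le u_2$,
\begin{equation}\label{eq:JJ}
\begin{split}
\E[J_{u_1}(s)J_{u_2}(t)]={}&\int_{-\infty}^{u_1}\dd v\;\P[B_s\ge u_1-v]\,\P[B_t\ge u_2-v]\,\cX_0(v)\\
&-\int_{u_1}^{u_2}\dd v\;\P[B_s\le u_1-v]\,\P[B_t\ge u_2-v]\,\cX_0(v)\\
&+\int_{u_2}^{\infty}\dd v\;\P[B_s\le u_1-v]\,\P[B_t\le u_2-v]\,\cX_0(v)\\
&+2\int_0^{s\wedge t}\dd r\int_\R\dd v\;p_{s-r}(v-u_1)\,p_{t-r}(v-u_2)\,\cX_r(v)\,.
\end{split}
\end{equation}
If $\rho_0$ is Lipschitz, put $R_\tau=\partial_\tau\cX_\tau-\Delta\cX_\tau=2(\partial_v\rho_\tau)^2$. Then, for all $u_1,u_2\in\R$,
\begin{equation}\label{eq:GG}
\begin{split}
\E[\Gamma_{u_1}(s)\Gamma_{u_2}(t)]={}&\int_0^s\!\dd r_1\!\int_0^t\!\dd r_2\;p_{|r_1-r_2|}(u_1-u_2)\big(\one_{\{r_1<r_2\}}\cX_{r_1}(u_1)+\one_{\{r_2<r_1\}}\cX_{r_2}(u_2)\big)\\
&-\int_0^s\!\dd r_1\!\int_0^t\!\dd r_2\!\int_0^{r_1\wedge r_2}\!\!\dd\tau\!\int_\R\!\dd v\;p_{r_1-\tau}(v-u_1)\,p_{r_2-\tau}(v-u_2)\,R_\tau(v)
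\end{split}
\end{equation}
and
\begin{equation}\label{eq:JG}
\begin{split}
\E[J_{u_1}(s)\Gamma_{u_2}(t)]={}&\int_0^t\dd r\;\one_{\{r>s\}}\int_{u_1}^\infty\dd v\;p_{r-s}(v-u_2)\,\cX_s(v)\\
&+\int_0^t\dd r\;\one_{\{r<s\}}\,\P[B_{s-r}\ge u_1-u_2]\,\cX_r(u_2)\\
&-\int_0^t\dd r\int_0^{s\wedge r}\dd\tau\int_\R\dd v\;\P[B_{s-\tau}\ge u_1-v]\,p_{r-\tau}(v-u_2)\,R_\tau(v)\\
&-\int_0^t\dd r\int_{u_1}^\infty\dd v\;p_r(v-u_2)\,\cX_0(v)\,.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:misprints}
Formula \eqref{eq:JJ} is the one in \cite{EFX}, where $B$ has to be read with variance $2t$. Formulas \eqref{eq:GG} and \eqref{eq:JG} correct the following misprints in the arXiv version.
\begin{itemize}
\item The terms containing $R$ have coefficients $+2$ and $+1$ there, in place of $-1$.
\item The first term of \eqref{eq:GG} has $\cX_{r_2}(u_2)$ there also when $r_1<r_2$.
\item Formula \eqref{eq:JG} has $\cX_s(u_2)$ for $\cX_r(u_2)$ and $B_s$ for $B_{s-\tau}$, and the letters $J$ and $\Gamma$ are interchanged on its left side.
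\end{itemize}
The formulas above agree with the density covariance quoted in \cite[Theorem~5.5]{EFX}, from which the printed ones are derived. The corrections are needed. For example, let $\rho_0$ be nonconstant with $\rho_0(-v)=1-\rho_0(v)$, and let $u_1=u_2=0$. Then $\cX_r(0)=1/4$ for all $r$, so the two versions of \eqref{eq:GG} have the same first term, while their second terms are nonzero and of opposite signs.
\end{remark}

\begin{corollary}
If $\rho_0\in(0,1)$ is constant, then $J_{u_1}(t)$ and $\Gamma_{u_2}(t)$ are independent for each $t$. The processes $J_{u_1}$ and $\Gamma_{u_2}$ are independent if and only if $u_1=u_2$.
\end{corollary}

Indeed, \eqref{eq:JG} then equals $\cX_0\int_0^t\{F(|s-r|)-F(r)\}\,\dd r$, with $F(r)=\P[B_r\ge u_1-u_2]$. This vanishes for $s=t$. On $(0,\infty)$, the function $F$ is constant if $u_1=u_2$ and strictly monotone otherwise, and in the latter case the integral is nonzero for $s>t>0$. Apart from the exceptional case $u_1=u_2$, this is the independence statement of \cite[Corollary 2.11]{EFX}.

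\section{Duhamel's formula -- Proof of Theorem~\ref{thm:kernels}}\label{sec:kernels}

Let $\Delta_nF(x)=n^2\{F(x+1)+F(x-1)-2F(x)\}$, let $S$ be the random walk from $0$ with generator $\Delta_n$, and let $q_t(x)=\P[S_t=x]$. The lattice versions of $p$, $G$ and $H$ are
\[
p^n_t(v)=n\,q_t(\lfloor nv\rfloor)\,,\qquad G^n_t(v)=\int_0^tp^n_r(v)\,\dd r\,,\qquad H^n_t(v)=\P[S_t\le nv]-\one\{v\ge0\}
\]
for $t\ge0$, and they vanish for $t<0$. Summing the equation $\partial_tq=\Delta_nq$ over a half-line and integrating in time gives the first of the following identities. The second is immediate.
\begin{equation}\label{eq:grad}
n\big\{G^n_t(v+\tfrac1n)-G^n_t(v)\big\}=H^n_t(v)\,,\qquad n\big\{H^n_t(v)-H^n_t(v-\tfrac1n)\big\}=p^n_t(v)-p^n_0(v)\,.
\end{equation}
With $u^n=\lfloor un\rfloor/n$, define
\[
\sj^n_{u,t}=\big(H^n_t(v-u^n-\tfrac1n),\ p^n_{t-r}(v-u^n)\big)\,,\qquad \sg^n_{u,t}=\big(G^n_t(v-u^n),\ H^n_{t-r}(v-u^n)\big)\,.
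\]
Since $q_T(x)\ge e^{-2n^2T}q_r(x)$ for $r\le T$, we have $\sum_x\sup_{r\le T}q_r(x)<\infty$. By \eqref{eq:grad}, these are therefore $n$-kernels. The same bound justifies the pathwise calculations below.

\medskip\noindent\textbf{The representation.}
The definition of $M_x$ and the conservation law $\dd\eta_t(x)=\dd J^n_{x-1}(t)-\dd J^n_x(t)$ give, after centring,
\begin{align}
\overline{J^n}_x(t)&=M_x(t)+n^2\big\{\Gamma^n_x(t)-\Gamma^n_{x+1}(t)\big\}\,,\label{eq:Jmart}\\
\dd\oeta_t(x)&=\Delta_n\oeta_t(x)\,\dd t+\dd M_{x-1}(t)-\dd M_x(t)\,.\notag
\end{align}
Fix $z\in\Z$ and apply the product rule to $r\mapsto\sum_xq_{t-r}(x-z)\,\oeta_r(x)$. The terms in $\dd r$ cancel, and we obtain
\[
\oeta_t(z)=\sum_xq_t(x-z)\,\oeta_0(x)+\sum_x\int_{(0,t]}\big\{q_{t-r}(x+1-z)-q_{t-r}(x-z)\big\}\,\dd M_x(r)\,.
\]
Now integrate in $t$ and use the first identity in \eqref{eq:grad}:
\begin{equation}\label{eq:Gamma}
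n^{1/2}\Gamma^n_z(t)=n^{-1/2}\sum_xG^n_t\big(\tfrac{x-z}n\big)\,\oeta_0(x)+n^{-3/2}\sum_x\int_{(0,t]}H^n_{t-r}\big(\tfrac{x-z}n\big)\,\dd M_x(r)\,.
\end{equation}
This is the second half of \eqref{eq:rep}. For the first half, insert \eqref{eq:Gamma} at $z$ and $z+1$ into \eqref{eq:Jmart} and use \eqref{eq:grad}. The term $-p^n_0$ contributes $-n^{-1/2}M_z(t)$, which cancels the martingale in \eqref{eq:Jmart}. What remains is $W_n(\sj^n_{z/n,t})$.

\medskip\noindent\textbf{Convergence of the kernels.}
By Fourier inversion,
\[
p^n_t(v)=\frac1{2\pi}\int_{-\pi n}^{\pi n}\exp\Big\{i\theta\,\frac{\lfloor nv\rfloor}n-4tn^2\sin^2\frac\theta{2n}\Big\}\,\dd\theta\,,
\]
and the integrand has modulus at most $e^{-4t\theta^2/\pi^2}$. Hence, for $t>0$, we have $p^n_t\to p_t$ pointwise, and
\begin{equation}\label{eq:heat}
p^n_t(v)\le\frac1{2\sqrt t}\,,\qquad G^n_t(v)\le\sqrt t\,,\qquad |H^n_t(v)|\le1\wedge\frac{2t}{v^2}\,,
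\end{equation}
where the last bound is Chebyshev's inequality. Both $p^n_t$ and $p_t$ are probability densities, so $p^n_t\to p_t$ in $L^1(\R)$ by Scheff\'e's lemma. Since
\[
\|p^n_t-p_t\|_{L^2}^2\le\frac1{2\sqrt t}\,\|p^n_t-p_t\|_{L^1}\le\frac1{\sqrt t}\,,
\]
dominated convergence gives $p^n\to p$ in $L^2([0,T]\times\R)$, and consequently $G^n_t\to G_t$ in $L^2(\R)$. Next, $H^n_t\to H_t$ pointwise by the central limit theorem. By \eqref{eq:heat}, this convergence also holds in $L^2(\R)$ and in $L^2([0,T]\times\R)$. Translations are continuous in $L^2$ and $u^n\to u$, so $\sh^n_{u,t}\to\sh_{u,t}$ in $\cH$.

\medskip\noindent\textbf{The bounds.}
The first bound in \eqref{eq:bounds} follows from $|H^n_t|\le1$, $G^n_t\le\sqrt T$ and $p^n_t\le n$. For the second, \eqref{eq:heat} together with $\int p^n_t=1$ and $\int G^n_t=t$ gives
\begin{equation}\label{eq:norms}
\|\sj^n_{u,t}\|^2\le Ct^{1/2}\,,\qquad\|\sg^n_{u,t}\|^2\le Ct^{3/2}\,.
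\end{equation}
The martingales $M_x$ are orthogonal, with $\dd\langle M_x\rangle_r=n^2w_r(x)^2\,\dd r$. Thus, for every $n$-kernel $f$,
\begin{equation}\label{eq:isometry}
\E\,W_n(f)^2=\sum_x\alpha_x^2\,\cX_0(x/n)+n^2\sum_x\int_0^T\beta_x(r)^2\,\E[w_r(x)^2]\,\dd r\,.
\end{equation}
The kernels do not depend on the profile, so we may compute their norms by choosing $\rho_0\equiv1/2$. For this choice \eqref{eq:isometry} equals $\|f\|^2/4$, and both processes in \eqref{eq:rep} have stationary increments. Therefore $\|\sh^n_{u,t}-\sh^n_{u,s}\|=\|\sh^n_{u,t-s}\|$ for $s\le t$, and \eqref{eq:norms} completes the proof.\qed

\section{The exponential martingale -- Proof of Theorem~\ref{thm:noise}}\label{sec:noise}

We start with the classical local equilibrium property, and include its proof.

\begin{lemma}\label{lem:local}
Let $t>0$. For each $n$, let $x^n_1,\dots,x^n_m$ be distinct sites, with $x^n_j/n\to v_j$. Then
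\[
\E\prod_{j=1}^m\eta_t(x^n_j)\longrightarrow\prod_{j=1}^m\rho_t(v_j)\,.
\]
\end{lemma}

\begin{proof}
Trace the contents of the sites $x^n_j$ backwards from time $t$ through the exchanges. The reversed clocks are again Poisson and are independent of $\eta_0$, so the expectation equals $\E\prod_j\rho_0(X^j_t/n)$. Here $\mathbf X=(X^1,\dots,X^m)$ are the positions of $m$ labels that start at $\mathbf x^n=(x_1^n,\dots,x_m^n)$ and are moved by the exchanges. As $\rho_0$ is bounded and almost everywhere continuous, it suffices to show that $(\mathbf X_t-\mathbf x^n)/n$ converges in distribution to $m$ independent copies of $B_t$.

Fix $\theta\in\R^m$ and let $F(\mathbf x)=e^{i\theta\cdot\mathbf x/n}$. The generator of $m$ independent walks multiplies $F$ by $-\lambda_n$, where $\lambda_n=\sum_j4n^2\sin^2(\theta_j/2n)\to|\theta|^2$. The generator of $\mathbf X$ differs from it only at bonds whose two ends are both labelled. If $x_l=x_j+1$, that bond contributes the difference
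\[
n^2\big(e^{i\theta_j/n}-1\big)\big(e^{-i\theta_l/n}-1\big)F(\mathbf x)\,,
\]
which has modulus at most $|\theta_j\theta_l|$. Solving the resulting differential equation for $\E F(\mathbf X_t)$, we get
\begin{equation}\label{eq:char}
\big|\E F(\mathbf X_t)-e^{-\lambda_nt}F(\mathbf x^n)\big|\le\sum_{j<l}|\theta_j\theta_l|\int_0^t\P\big[|X^j_r-X^l_r|=1\big]\,\dd r\,.
\end{equation}
The distance $|X^j-X^l|$ jumps by $\pm1$ at rate $2n^2$ each, except that the jump from $1$ to $0$ is suppressed. It is thus distributed as the image, under $y\mapsto\max\{y,1-y\}$, of a walk with generator $2\Delta_n$. By \eqref{eq:heat}, the probability in \eqref{eq:char} is at most $2\max_xq_{2r}(x)\le1/(n\sqrt r)$. So the right side of \eqref{eq:char} tends to $0$, and L\'evy's continuity theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $\psi(z)=e^z-1-z\ge0$. For an $n$-kernel $f$, put
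\[
\Lambda_n(f)=\sum_x\log\Big(1+\E\,\psi\big(\alpha_x\oeta_0(x)\big)\Big)+n^2\sum_x\int_0^T\psi\big(\beta_x(r)w_r(x)\big)\,\dd r\ \ge0\,.
\]
We claim that
\begin{equation}\label{eq:exp}
\E\,e^{W_n(f)-\Lambda_n(f)}=1\,.
\end{equation}
Recall that, for finitely many bounded predictable processes $h_x$,
\[
\exp\Big\{\sum_x\int_{(0,t]}h_x(r)\,\dd N_x(r)-n^2\sum_x\int_0^t\big(e^{h_x(r)}-1\big)\,\dd r\Big\}
\]
is a martingale \cite[Chapter VI]{Bremaud}. Take $h_x(r)=\beta_x(r)w_{r-}(x)$ and condition on $\eta_0$. Since the $\oeta_0(x)$ are independent and centred, we obtain \eqref{eq:exp} when $f$ involves finitely many sites. In general, restrict the sums to $|x|\le K$ and let $K\to\infty$. The integrands are dominated by
\[
\exp\Big\{\sum_x|\alpha_x|+\sum_x\sup_r|\beta_x(r)|\,\big(N_x(T)+n^2T\big)\Big\}\,,
\]
which is integrable because the $N_x(T)$ are i.i.d.\ Poisson variables and their coefficients are summable.

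\medskip\noindent\textbf{Part (i).} We have $\psi(z)\le z^2$ for $|z|\le1$, and $|\oeta_0(x)|,|w_r(x)|\le1$. So $\delta_n(f)\le1$ implies the deterministic bound $\Lambda_n(f)\le\|f\|^2$, and (i) follows from \eqref{eq:exp}.

\medskip\noindent\textbf{Part (ii).} Write $f_n=(a_n,b_n)$, $f=(a,b)$ and $\sigma^2=Q(f,f)$. We first show that $\Lambda_n(f_n)\to\sigma^2/2$ in probability. By Taylor's formula,
\[
2\Lambda_n(f_n)=\int_\R a_n^2\,\cX_0\big(\tfrac{\lfloor nv\rfloor}n\big)\,\dd v+\int_0^T\!\!\int_\R b_n^2\,w_r(\lfloor nv\rfloor)^2\,\dd v\,\dd r+O\big(\delta_n(f_n)\|f_n\|^2\big)\,.
\]
We may replace $a_n^2$ and $b_n^2$ by $a^2$ and $b^2$, since they converge in $L^1$ and are multiplied by numbers in $[0,1]$. The first integral then tends to $\int a^2\cX_0\,\dd v$ by dominated convergence. For the second, put
\[
\xi_n(r,v)=w_r(\lfloor nv\rfloor)^2-2\cX_r(v)\in[-1,1]\,.
\]
Since $w(x)^2=\eta(x)+\eta(x+1)-2\eta(x)\eta(x+1)$, Lemma~\ref{lem:local} with $m\le4$ shows that $\E[\xi_n(r,v)\xi_n(r,v')]\to0$ whenever $r>0$ and $v\ne v'$. Expanding the square, we see that
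\[
\E\Big[\Big(\int_\R b(r,v)^2\,\xi_n(r,v)\,\dd v\Big)^2\Big]\longrightarrow0\qquad\text{for almost every }r\,.
\]
The inner integral is bounded in modulus by $\int b(r,v)^2\,\dd v$, which is integrable in $r$. Hence $\iint b^2\xi_n\to0$ in $L^1(\P)$, and $\Lambda_n(f_n)\to\sigma^2/2$ as asserted.

For large $n$, part (i) applies to $2f_n$. By \eqref{eq:exp} and the Cauchy--Schwarz inequality,
\begin{align*}
\big|e^{-\sigma^2/2}\,\E\,e^{W_n(f_n)}-1\big|&=\Big|\E\Big[e^{W_n(f_n)}\big(e^{-\sigma^2/2}-e^{-\Lambda_n(f_n)}\big)\Big]\Big|\\
&\le e^{2\|f_n\|^2}\,\E\Big[\big(e^{-\sigma^2/2}-e^{-\Lambda_n(f_n)}\big)^2\Big]^{1/2}\,.
\end{align*}
The right side tends to $0$ by bounded convergence, because $\Lambda_n(f_n)\ge0$. Applying this to $\theta f_n$, we find that $\E\,e^{\theta W_n(f_n)}\to e^{\theta^2\sigma^2/2}$ for every $\theta\in\R$, which proves (ii).
\end{proof}

\section{Joint fluctuations -- Proof of Theorem~\ref{thm:main}}\label{sec:joint}

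As the limit will be continuous, we may enlarge $T$ and assume that it is an integer. Let $\widetilde{\mathbf Z}^n$ be the piecewise linear process that agrees with $\mathbf Z^n$ at the multiples of $n^{-2}$.

\subsection{Tightness}\label{sec:tight}
Currents and occupation times are treated together. Let $Z$ be any coordinate of $\mathbf Z^n$, let $\sh^n_{u,t}$ be its kernel, and let $\widetilde Z$ be its interpolation. If $t-s\ge n^{-2}$, then $n^{-1/2}\le(t-s)^{1/4}$. By \eqref{eq:bounds}, the kernels
\[
f=\pm\frac{\sh^n_{u,t}-\sh^n_{u,s}}{2C(t-s)^{1/4}}
\]
then satisfy $\|f\|\le1$ and $\delta_n(f)\le1$. Theorem~\ref{thm:noise}(i) gives
\[
\E\exp\Big\{\frac{|Z(t)-Z(s)|}{2C(t-s)^{1/4}}\Big\}\le2e\,,\qquad\text{and so}\qquad\E|Z(t)-Z(s)|^8\le C'(t-s)^2\,.
\]
With a larger constant, the last bound holds for $\widetilde Z$ and all $s<t$. Within one cell of the grid this follows from linearity, and in general from the triangle inequality in $L^8$. Since $\widetilde Z(0)=0$, Kolmogorov's criterion \cite[Theorem 12.3]{Billingsley} shows that $\widetilde{\mathbf Z}^n$ is tight in $C([0,T],\R^{2k})$.

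On each of the $Tn^2$ cells, $Z$ oscillates by at most $n^{-1/2}(\Pi+1)$, where $\Pi$ counts the rings of $N_{\lfloor un\rfloor}$ in that cell and is Poisson with mean $1$. Thus
\begin{equation}\label{eq:interp}
\E\sup_{t\le T}|Z(t)-\widetilde Z(t)|^8\le Tn^2\cdot n^{-4}\,\E(\Pi+1)^8\longrightarrow0\,.
\end{equation}

\subsection{Convergence of finite-dimensional distributions}
Take any linear combination of coordinates of $\mathbf Z^n$ at finitely many times. By Theorem~\ref{thm:kernels}, it equals $W_n(f_n)$, where $\delta_n(f_n)\to0$ and $f_n$ converges in $\cH$ to the same combination $f$ of the kernels $\sj_{u,t}$ and $\sg_{u,t}$. By Theorem~\ref{thm:noise}(ii), its limit is centred Gaussian with variance $Q(f,f)$. By the Cram\'er--Wold theorem, the finite-dimensional distributions of $\mathbf Z^n$ converge to those of a centred Gaussian process with covariance $Q$.

By \eqref{eq:interp}, the same is true for $\widetilde{\mathbf Z}^n$, which therefore converges in $C([0,T],\R^{2k})$. Using \eqref{eq:interp} once more, we conclude that $\mathbf Z^n$ converges to the same continuous process in the $J_1$ topology.

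\subsection{Computation of the covariances}
It remains to put $Q$ in the form \eqref{eq:JJ}--\eqref{eq:JG}.

\medskip\noindent\textbf{Two currents.}
The function $H_s(v-u)$ equals $\P[B_s\ge u-v]$ for $v<u$, and $-\P[B_s\le u-v]$ for $v\ge u$. Splitting the first integral in $Q(\sj_{u_1,s},\sj_{u_2,t})$ at $u_1$ and $u_2$ gives \eqref{eq:JJ}.

\medskip\noindent\textbf{Two occupation times.}
Let $\rho_0$ be Lipschitz, so that $\cX$ is continuous and $R$ is bounded. We have $G_t=\int_0^tp_r\,\dd r$ and, away from $v=0$, $H_{t-\tau}=\int_\tau^t\partial_vp_{r-\tau}\,\dd r$. For fixed $v$ these integrands have constant sign, so Fubini's theorem applies. It gives
\[
Q(\sg_{u_1,s},\sg_{u_2,t})=\int_0^s\!\!\int_0^tI\,\dd r_2\,\dd r_1\,,\qquad
I=\int_\R\phi_0\varphi_0\,\cX_0\,\dd v+2\int_0^{\tau_*}\!\!\int_\R\partial_v\phi_\tau\,\partial_v\varphi_\tau\,\cX_\tau\,\dd v\,\dd\tau\,,
\]
where $\phi_\tau(v)=p_{r_1-\tau}(v-u_1)$, $\varphi_\tau(v)=p_{r_2-\tau}(v-u_2)$ and $\tau_*=r_1\wedge r_2$. Both functions solve $\partial_\tau\phi=-\Delta\phi$ for $\tau<\tau_*$. Hence
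\[
\partial_\tau(\phi\varphi)=-\Delta(\phi\varphi)+2\,\partial_v\phi\,\partial_v\varphi\,.
\]
Multiplying by $\cX_\tau$ and integrating by parts in $\tau$ and $v$, we get
\begin{equation}\label{eq:parts}
I=\lim_{\tau\uparrow\tau_*}\int_\R\phi_\tau\varphi_\tau\,\cX_\tau\,\dd v-\int_0^{\tau_*}\!\!\int_\R\phi_\tau\varphi_\tau\,R_\tau\,\dd v\,\dd\tau\,.
\end{equation}
The limit is $p_{r_2-r_1}(u_1-u_2)\cX_{r_1}(u_1)$ if $r_1<r_2$, and symmetrically if $r_2<r_1$. This proves \eqref{eq:GG}.

\medskip\noindent\textbf{Current and occupation time.}
Now take $\phi_\tau(v)=\P[B_{s-\tau}\ge u_1-v]$, $\varphi_\tau(v)=p_{r-\tau}(v-u_2)$ and $\tau_*=s\wedge r$, and define $I$ as before. Since $H_s(v-u_1)=\phi_0(v)-\one\{v\ge u_1\}$ and $p_{s-\tau}(v-u_1)=\partial_v\phi_\tau(v)$, we have
\[
Q(\sj_{u_1,s},\sg_{u_2,t})=\int_0^t\Big(I-\int_{u_1}^\infty p_r(v-u_2)\,\cX_0(v)\,\dd v\Big)\dd r\,.
\]
Identity \eqref{eq:parts} holds again. The limit in it is $\int_{u_1}^\infty p_{r-s}(v-u_2)\cX_s(v)\,\dd v$ if $r>s$, and $\P[B_{s-r}\ge u_1-u_2]\cX_r(u_2)$ if $r<s$. This gives \eqref{eq:JG} and completes the proof of Theorem~\ref{thm:main}.\qed

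\begin{remark}
The representation also yields the Kipnis--Varadhan type inequality of \cite[Theorem 2.5]{EFX}, although we did not need it. For $y\ge0$, let $V_y=\int_s^t\{\oeta_r(0)-\oeta_r(y)\}\,\dd r$. By \eqref{eq:rep}, $V_y=W_n(f)$ for a kernel $f$ that does not depend on $\rho_0$. By \eqref{eq:isometry},
\[
\E V_y^2\le\tfrac12\|f\|^2=2\,\E_{1/2}V_y^2\,,
\]
where $\E_{1/2}$ refers to $\rho_0\equiv1/2$. For that profile, the usual time-reversal argument applies. Reversing $[s,t]$ preserves the law and $V_y$, and changes the sign of the currents over $[s,t]$, so these are orthogonal to $V_y$. Summing the increments of \eqref{eq:Jmart} over $0\le x<y$, we get
\[
n^4\,\E_{1/2}V_y^2\le\sum_{x=0}^{y-1}\E_{1/2}\big(M_x(t)-M_x(s)\big)^2=\tfrac12\,yn^2(t-s)\,.
\]
Averaging over $0\le y<\ell=\varepsilon n$ gives, for every profile,
\[
\E\Big[\Big(\int_s^t\Big\{\oeta_r(0)-\frac1\ell\sum_{y=0}^{\ell-1}\oeta_r(y)\Big\}\dd r\Big)^2\Big]\le\frac{\varepsilon\,(t-s)}n\,.
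\]
The bound in \cite{EFX} has $\varepsilon^{3/4}$ in place of $\varepsilon$.
\end{remark}

\end{document}
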